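\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{{\mathbb{T}^d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Global linear and superlinear rates for policy iteration in monotone Mean Field Games systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For second order Mean Field Games, policy iteration is known to converge linearly when the coupling is weak or the horizon is short. For monotone couplings we remove both restrictions. If the policy update is relaxed with a small constant step, the method converges linearly from every initial guess. No potential structure, strict monotonicity or strict convexity of the Hamiltonian is needed. For slightly smoother data, an extrapolation step makes the convergence superlinear: the error is at most $(Cn^{-2/(d+2)})^n$, where $n$ counts the pairs of decoupled linear equations solved. Both results extend to the ergodic problem. An example shows that the unrelaxed method can cycle.
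\end{abstract}
\noindent
{\footnotesize \textbf{AMS-Subject Classification:} 49N80; 35Q89; 91A16; 65B05.}\\
{\footnotesize \textbf{Keywords:} Mean Field Games, policy iteration, relaxation, extrapolation, convergence rate.}

\section{Introduction}
Policy iteration, which goes back to Bellman \cite{b} and Howard \cite{h}, solves a Hamilton-Jacobi-Bellman (HJB) equation by alternating a linear equation for the cost of a policy with a pointwise improvement of that policy. In Mean Field Games (MFG) \cite{hcm,ll}, the HJB equation is coupled with a Fokker-Planck (FP) equation for the density of the agents. On $Q=\T\times[0,T]$ the system is
\begin{equation}\label{MFG}
\begin{cases}
-\pd_tu-\Delta u+H(Du)=\sigma F[m(t)](x) & \text{in }Q,\\
\pd_tm-\Delta m-\diver(mH_p(Du))=0 & \text{in }Q,\\
m(0)=m_0,\quad u(T)=u_T & \text{in }\T,
\end{cases}
\end{equation}
where $\sigma>0$ and $H$ is convex, with Legendre transform $L$. We study the following method.

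\medskip
\noindent\textbf{Relaxed policy iteration algorithm:} Choose $R>0$, steps $\theta_n\in(0,1]$ and $p^{(0)}\in L^\infty(Q;\R^d)$. For $n\ge0$:
\begin{itemize}
\item[\textbf{(i)}] Set $q^{(n)}=\arg\max_{|q|\le R}\{q\cdot p^{(n)}-L(q)\}$ in $Q$.
\item[\textbf{(ii)}] Solve
\[
\pd_tm^{(n)}-\Delta m^{(n)}-\diver(m^{(n)}q^{(n)})=0,\qquad m^{(n)}(0)=m_0.
\]
\item[\textbf{(iii)}] Solve
\[
-\pd_tu^{(n)}-\Delta u^{(n)}+q^{(n)}\cdot Du^{(n)}-L(q^{(n)})=\sigma F[m^{(n)}],\qquad u^{(n)}(T)=u_T.
\]
\item[\textbf{(iv)}] Set $p^{(n+1)}=(1-\theta_n)p^{(n)}+\theta_nDu^{(n)}$.
\end{itemize}

For $\theta_n\equiv1$ this is the algorithm of Cacace, Camilli and Goffi \cite{ccg}. Camilli and Tang \cite[Theorem 3.1 and Corollary 3.2]{ct} obtained a linear rate for it when $\sigma$ is small and $n$ is large. A linear rate for short horizons, with non-separable Hamiltonians, is proved in \cite{lst}. Tang and Song \cite{ts} average the policies with vanishing weights and prove convergence, without a rate, for potential games.

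Without smallness conditions, linear rates are known for variants of fictitious play \cite{ch}, which solve a \emph{nonlinear} HJB equation at each step. Potential games are treated in \cite{lp} and, for local couplings and quadratic Hamiltonians, in \cite{ns}. Non-potential games are treated in \cite{yclz} under strong forms of convexity and monotonicity (see the discussion in \cite{ns}). The Mirror-Prox method of \cite{bevz} avoids the nonlinear equation and needs only monotonicity, but its rates are algebraic. Newton's method \cite{ctn} converges quadratically, but only locally, and each step is a coupled forward-backward system.

We prove three results, for couplings which are monotone in the sense of Lasry and Lions.
\begin{itemize}
\item For \emph{every} $\sigma$, $T$ and $p^{(0)}$, and every small constant step $\theta$, the error of the algorithm is at most $Ce^{-n\theta/4}$ for all $n\ge 0$, in norms at least as strong as those of \cite{ct} (Theorems \ref{thm:lin} and \ref{thm:erg}). The coupling may be local or nonlocal, and need not be potential or strictly monotone. The Hamiltonian need not be strictly convex, and $m_0$ may vanish.
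\item If the data are slightly smoother, recombining the iterates by a small least squares problem gives a globally convergent method with error at most $(Cn^{-2/(d+2)})^n$, or $(Cn^{-2/d})^n$ in the ergodic case (Theorem \ref{thm:super}). Here $n$ is the total number of times (i)--(iii) have been performed. The number of linear equations needed for accuracy $\epsilon$ thus drops from $O(\log\frac1\epsilon)$ to $O(\log\frac1\epsilon/\log\log\frac1\epsilon)$. We know of no earlier superlinear rate for a decoupled method for \eqref{MFG}.
\item The original method must be modified. For smooth, strictly monotone data and $\theta_n\equiv1$ it can have orbits of period two (Theorem \ref{thm:cycle}). Hence the convergence theorem of \cite{ccg}, in the form recalled in \cite[Theorem 2.3]{ct}, does not hold for all $\sigma$.
\end{itemize}

Step (iv) is a mirror descent step. Measuring its progress by a Bregman divergence weighted with the equilibrium density is an idea from discrete MFG \cite{omd,ztwy}. The closest result is that of Isobe, Abe and Ariu \cite{iaa}, who prove exponential decay of this quantity for entropy-regularized games with finitely many states, actions and times. In our setting the divergence does not control the error, since both $H$ and the weight may degenerate. We overcome this by coupling it with the uniform norm through parabolic smoothing. The extrapolation is the regularized form \cite{sab} of Anderson's procedure \cite{and}, and its analysis uses Moret's estimate for GMRES \cite{mor}. Rates governed by singular values also appear in \cite{gri} for Broyden's method.

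Section \ref{sec:prelim} contains the assumptions and the basic estimates. The linear rate is proved in Sections \ref{sec:lin} and \ref{sec:erg}, and the superlinear rate in Section \ref{sec:super}. The example is given in Section \ref{sec:cycle}.

\section{The relaxed policy iteration method for the Mean Field Games system}\label{sec:prelim}
Fix $r>d+2$ and $0<\alpha<1-(d+2)/r$. We write $\|\cdot\|_\rho$ for the norm of $L^\rho(Q)$. The space $W^{2,1}_\rho(Q)$ consists of the functions with $w,Dw,D^2w,\pd_tw\in L^\rho(Q)$, and
\[
\cH^1_2(Q)=L^2(0,T;H^1(\T))\cap H^1(0,T;H^{-1}(\T)).
\]
By \cite[Lemma II.3.3]{LSU},
\begin{equation}\label{emb}
\|Dw\|_{C^{\alpha,\alpha/2}(Q)}\le C\|w\|_{W^{2,1}_r(Q)}.
\end{equation}
Let $\cB_S$ be the closed ball of radius $S$ in $L^\infty(Q;\R^d)$. Let $\cD$ be the set of continuous probability densities on $\T$, with the uniform distance. We assume:
\begin{itemize}
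\item[\textbf{(H)}] $H$ is convex and differentiable, $|H_p|\le R$, and $H_p$ is locally Lipschitz.
\item[\textbf{(F)}] $F:\cD\to L^r(\T)$ is Lipschitz on bounded sets, and
\[
\int_\T(F[m_1]-F[m_2])(m_1-m_2)\,dx\ge0\qquad\text{for all }m_1,m_2\in\cD.
\]
\item[\textbf{(I)}] $u_T\in W^{2-2/r,r}(\T)$ and $m_0\in\cD$.
\end{itemize}
Under (H), step (i) reads $q^{(n)}=H_p(p^{(n)})$, and $L(H_p(p))=p\cdot H_p(p)-H(p)$. The Bregman divergence
\[
h(p,\tilde p)=H(p)-H(\tilde p)-H_p(\tilde p)\cdot(p-\tilde p)\ge0
\]
satisfies
\begin{equation}\label{sym}
h(p,\tilde p)+h(\tilde p,p)=(H_p(p)-H_p(\tilde p))\cdot(p-\tilde p).
\end{equation}
If $|p|,|\tilde p|\le S$ and $\Lambda>0$ is a Lipschitz constant of $H_p$ on the ball of radius $3S$, then
\begin{equation}\label{coco}
\frac1{2\Lambda}|H_p(p)-H_p(\tilde p)|^2\le h(p,\tilde p)\le\frac\Lambda2|p-\tilde p|^2 .
\end{equation}
The upper bound is Taylor's formula. For the lower one, put $g=H_p(p)-H_p(\tilde p)$. Then $|p-g/\Lambda|\le3S$ and $0\le h(p-g/\Lambda,\tilde p)\le h(p,\tilde p)-|g|^2/(2\Lambda)$.

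\begin{remark}\label{rem:trunc}
Superlinear Hamiltonians are covered by truncation, as in \cite{ccg,ct}. Let $H$ be convex and superlinear with $H_p$ locally Lipschitz, for instance $H(p)=|p|^\gamma$ with $\gamma\ge2$. By \eqref{coco}, $L$ is strongly convex on bounded sets. Hence $H_R(p)=\max_{|q|\le R}\{q\cdot p-L(q)\}$ satisfies (H), and the algorithms for $H$ and $H_R$ coincide. A solution of \eqref{MFG} with $\|H_p(Du)\|_\infty<R$ also solves the system with $H_R$.
\end{remark}

The next two lemmas are classical; see \cite[Chapters III and IV]{LSU} and, for positivity, \cite{aro}. In both, $b\in\cB_R$ and $C$ depends only on $d,r,R,T$.

\begin{lemma}\label{lem:HJ}
Let $\rho\in\{2,r\}$, $f\in L^\rho(Q)$ and $w_T\in W^{2-2/\rho,\rho}(\T)$. The problem $-\pd_tw-\Delta w+b\cdot Dw=f$, $w(T)=w_T$, has a unique solution in $W^{2,1}_\rho(Q)$, and
\[
\|w\|_{W^{2,1}_\rho(Q)}\le C\big(\|f\|_\rho+\|w_T\|_{W^{2-2/\rho,\rho}(\T)}\big).
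\]
\end{lemma}

\begin{lemma}\label{lem:FP}
Let $g\in L^2(Q;\R^d)$ and $\mu_0\in C(\T)$. The problem $\pd_t\mu-\Delta\mu-\diver(b\mu)=\diver g$, $\mu(0)=\mu_0$, has a unique solution in $\cH^1_2(Q)$, and
\[
\|\mu\|_{\cH^1_2(Q)}\le C(\|g\|_2+\|\mu_0\|_\infty).
\]
If $g\in L^r$, then $\mu\in C(Q)$ and $\|\mu\|_\infty\le C(\|g\|_r+\|\mu_0\|_\infty)$. If $g=0$ and $\mu_0\in\cD$, then $\mu(t)\in\cD$, and $\mu>0$ for $t>0$.
\end{lemma}

For $p\in L^\infty(Q;\R^d)$, let $m[p]$ and $u[p]$ be the functions produced by steps (i)--(iii), and set
\[
\Psi(p)=Du[p].
\]
The algorithm is $p^{(n+1)}=(1-\theta_n)p^{(n)}+\theta_n\Psi(p^{(n)})$. The solutions of \eqref{MFG} in $W^{2,1}_r(Q)\times\cH^1_2(Q)$ are exactly the pairs $(u[p],m[p])$ with $\Psi(p)=p$.

\begin{lemma}\label{lem:Psi}
Assume \textbf{(H)}, \textbf{(F)} and \textbf{(I)}. There is $S_0>0$ such that
\begin{equation}\label{ball}
\|\Psi(p)\|_\infty\le\tfrac12(S_0+\|p\|_\infty)\qquad\text{for all }p\in L^\infty(Q;\R^d).
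\end{equation}
For $S\ge S_0$, the set $\Psi(\cB_S)$ is contained in $\cB_S$ and bounded in $C^{\alpha,\alpha/2}$, and for $p,\tilde p\in\cB_S$
\begin{multline}\label{stab}
\|u[p]-u[\tilde p]\|_{W^{2,1}_r(Q)}+\|m[p]-m[\tilde p]\|_\infty+\|m[p]-m[\tilde p]\|_{\cH^1_2(Q)}\\
\le C_S\|H_p(p)-H_p(\tilde p)\|_r .
\end{multline}
Moreover $\Psi$ has a fixed point, and all its fixed points lie in $\cB_{S_0}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:FP} and (F), $\|m[p]\|_\infty$ and $\|F[m[p]]\|_r$ are bounded independently of $p$. Hence
\[
\|u[p]\|_{W^{2,1}_r(Q)}\le C(1+\|L(H_p(p))\|_\infty).
\]
Convexity gives $-H(0)\le L(H_p(p))\le H(2p)-2H(p)$. The functions $e\mapsto(H(\tau e)-H(0))/\tau$ are bounded and equi-Lipschitz on the unit sphere and nondecreasing in $\tau$, so they converge uniformly as $\tau\to\infty$. Therefore $H(2p)-2H(p)=o(|p|)$ as $|p|\to\infty$. With \eqref{emb}, this gives \eqref{ball} and the H\"older bound.

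Put $q=H_p(p)$, $\tilde q=H_p(\tilde p)$, $M=m[p]-m[\tilde p]$ and $U=u[p]-u[\tilde p]$. Then $M(0)=0$, $U(T)=0$ and
\begin{align*}
\pd_tM-\Delta M-\diver(qM)&=\diver\big((q-\tilde q)m[\tilde p]\big),\\
-\pd_tU-\Delta U+q\cdot DU&=\sigma(F[m[p]]-F[m[\tilde p]])+L(q)-L(\tilde q)-(q-\tilde q)\cdot\Psi(\tilde p).
\end{align*}
Since $p\in\pd L(q)$ and $\tilde p\in\pd L(\tilde q)$, we have $|L(q)-L(\tilde q)|\le S|q-\tilde q|$. Lemma \ref{lem:FP}, (F) and Lemma \ref{lem:HJ} now give \eqref{stab}. Thus $\Psi$ is a continuous compact map of $\cB_{S_0}$ into itself, and Schauder's theorem provides a fixed point. The last claim follows from \eqref{ball}.
\end{proof}

\section{A global linear rate of convergence: the finite horizon problem}\label{sec:lin}
Let $(u^*,m^*)$ be a solution of \eqref{MFG}, and set $p^*=Du^*$ and $q^*=H_p(p^*)$.

\begin{theorem}\label{thm:lin}
Assume \textbf{(H)}, \textbf{(F)} and \textbf{(I)}, and let $\sigma>0$, $T>0$ and $S\ge S_0$ be arbitrary. Then the solution of \eqref{MFG} is unique. There are $\bar\theta\in(0,1]$ and $C$, depending only on the data and on $S$, such that, if $p^{(0)}\in\cB_S$ and all $\theta_k\le\bar\theta$, then for every $n\ge0$
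\begin{multline}\label{rate}
\|u^{(n)}-u^*\|_{W^{2,1}_r(Q)}+\|m^{(n)}-m^*\|_\infty+\|m^{(n)}-m^*\|_{\cH^1_2(Q)}+\|p^{(n)}-p^*\|_\infty\\
\le C\exp\Big(-\frac14\sum_{k<n}\theta_k\Big)\|p^{(0)}-p^*\|_\infty .
\end{multline}
In particular, a constant step $\theta\le\bar\theta$ gives the linear rate $e^{-n\theta/4}$.
\end{theorem}

\begin{proof}
Let $\Lambda$ be as in \eqref{coco}. For $p\in\cB_S$ put $q=H_p(p)$, $m=m[p]$, $M=m-m^*$, $U=u[p]-u^*$, and
\[
A(p)=\|p-p^*\|_\infty^2,\qquad E(p)=\int_Qm^*\,h(p,p^*)\,dxdt .
\]
Since $L(q)-q\cdot p^*+H(p^*)=h(p^*,p)$, we have
\begin{align}
\pd_tM-\Delta M-\diver(qM)&=\diver\big(m^*(q-q^*)\big),& M(0)&=0,\label{eqM}\\
-\pd_tU-\Delta U+q\cdot DU&=\sigma(F[m]-F[m^*])+h(p^*,p),& U(T)&=0.\label{eqU}
\end{align}

\emph{Step 1: $\Psi(p)-p$ is a descent direction for $E$.} We claim that
\begin{equation}\label{descent}
\int_Qm^*(q-q^*)\cdot(\Psi(p)-p)\le-E(p).
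\end{equation}
Testing \eqref{eqM} with $U$ and using \eqref{eqU}, we find
\[
\int_Qm^*(q-q^*)\cdot DU=-\sigma\int_QM(F[m]-F[m^*])-\int_QM\,h(p^*,p)\le\int_Qm^*h(p^*,p).
\]
The inequality uses the monotonicity of $F$, together with $h\ge0$ and $-M\le m^*$. By \eqref{sym},
\[
\int_Qm^*(q-q^*)\cdot(p-p^*)=E(p)+\int_Qm^*h(p^*,p).
\]
As $\Psi(p)-p=DU-(p-p^*)$, subtracting the two relations gives \eqref{descent}.

\emph{Step 2: $\Psi$ contracts the uniform error up to a multiple of $E$.} We claim that there is $C_0>0$ such that
\begin{equation}\label{smooth}
A(\Psi(p))\le\tfrac14A(p)+C_0E(p)\qquad\text{for all }p\in\cB_S.
\end{equation}
Let $g=q-q^*$. By \eqref{emb}, \eqref{stab} and \eqref{coco},
\[
A(\Psi(p))\le C_1\|g\|_r^2,\qquad\|g\|_\infty^2\le\Lambda^2A(p),\qquad\int_Qm^*|g|^2\le2\Lambda E(p).
\]
For every $\tau>0$,
\[
\|g\|_r^r\le|\{m^*<\tau\}|\,\|g\|_\infty^r+\frac1\tau\|g\|_\infty^{r-2}\int_Qm^*|g|^2 .
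\]
Since $m^*>0$ for $t>0$, the measure of $\{m^*<\tau\}$ tends to $0$ with $\tau$. Raise the inequality to the power $2/r$, take $\tau$ small and apply Young's inequality. For each $\eps>0$ we obtain $C_\eps$, independent of $g$, with
\[
\|g\|_r^2\le\eps\|g\|_\infty^2+C_\eps\int_Qm^*|g|^2 .
\]
The choice $\eps=1/(4C_1\Lambda^2)$ gives \eqref{smooth}.

\emph{Step 3: a Lyapunov function.} Let $p'=(1-\theta)p+\theta\Psi(p)$, which belongs to $\cB_S$. By the convexity of $A$ and \eqref{smooth},
\begin{equation}\label{recA}
A(p')\le\big(1-\tfrac34\theta\big)A(p)+\theta C_0E(p).
\end{equation}
Also by \eqref{smooth}, $\frac12\|\Psi(p)-p\|_\infty^2\le\frac54A(p)+C_0E(p)$. Taylor's formula, \eqref{descent} and $\int_Qm^*=T$ then give
\begin{align}
E(p')&\le E(p)+\theta\int_Qm^*(q-q^*)\cdot(\Psi(p)-p)+\frac{\Lambda T\theta^2}2\|\Psi(p)-p\|_\infty^2\notag\\
&\le(1-\theta)E(p)+\Lambda T\theta^2\big(\tfrac54A(p)+C_0E(p)\big).\label{recE}
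\end{align}
Set $V=A+4C_0E$ and $\bar\theta=\min\{1,(20C_0\Lambda T)^{-1}\}$. For $\theta\le\bar\theta$, \eqref{recA} and \eqref{recE} yield
\[
V(p')\le\big(1-\tfrac34\theta+5C_0\Lambda T\theta^2\big)V(p)\le\big(1-\tfrac\theta2\big)V(p).
\]
By \eqref{coco}, $A\le V\le(1+2C_0\Lambda T)A$. Iterating and taking square roots, we get the bound on $\|p^{(n)}-p^*\|_\infty$ in \eqref{rate}. The other bounds follow from \eqref{stab}.

The argument applies to any solution. Given two solutions, a sequence with a small enough constant step converges to both, so they coincide.
\end{proof}

The threshold $\bar\theta$ is not explicit. With vanishing steps one does not need to know it.

\begin{corollary}\label{cor:van}
Under the assumptions of Theorem \ref{thm:lin}, let $\theta_n\in(0,1]$ tend to $0$. Then the left side of \eqref{rate} is $O(\exp(-\frac14\sum_{k<n}\theta_k))$.
\end{corollary}

\begin{proof}
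The iterates stay in $\cB_S$. Apply the theorem from an index after which $\theta_n\le\bar\theta$.
\end{proof}

\begin{remark}
If $p^{(0)}$ is continuous and $\theta_n\equiv\theta$, then $p^{(n)}(T)-Du_T=(1-\theta)^n(p^{(0)}(T)-Du_T)$. So the exponent in \eqref{rate} has the correct order as $\theta\to0$.
\end{remark}

\begin{remark}\label{rem:small}
For small $\sigma$, neither relaxation nor monotonicity is needed. Let $\sigma\le1$, $p\in\cB_S$, $z=p-p^*$ and $[z]=\sup_te^{-\omega(T-t)}\|z(t)\|_\infty$. By \eqref{sym}, $h(p^*,p)\le2R|z|$. We apply Duhamel's formula to \eqref{eqU}, using $\|De^{t\Delta}f\|_\infty\le Ct^{-1/2}\|f\|_\infty$, and treat the coupling term by \eqref{stab} and Lemma \ref{lem:HJ}. This gives
\[
[DU]\le C\sigma e^{\omega T}[z]+C\omega^{-1/2}([z]+[DU]),
\]
with $C$ independent of $\sigma$ and $\omega>0$. Taking $\omega$ large and then $\sigma$ small, we get $[\Psi(p)-p^*]\le\frac12[p-p^*]$. So in the regime of \cite[Corollary 3.2]{ct} the original method converges linearly from $n=0$, and this does not depend on the convergence theorem of \cite{ccg}.
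\end{remark}

\begin{remark}
The case $H(p)=|p|^\gamma$ with $1<\gamma<2$ is listed in \cite{ct}, but the proof there needs a local bound on $H_{pp}$, which fails at $p=0$. We do not obtain a linear rate in this case. After truncation, Lemma \ref{lem:Psi} and Step 1 remain valid, and \eqref{recE} becomes $E(p')\le(1-\theta)E(p)+C\theta^\gamma$. The steps $\theta_n=1/(n+1)$ then give $E(p^{(n)})=O(n^{1-\gamma})$.
\end{remark}

\section{A global linear rate of convergence: the ergodic problem}\label{sec:erg}
We turn to the system
\begin{equation}\label{MFGe}
\begin{cases}
-\Delta u+H(Du)+\lambda=\sigma F[m]&\text{in }\T,\\
-\Delta m-\diver(mH_p(Du))=0&\text{in }\T,\\
m\in\cD,\quad\int_\T u\,dx=0 .
\end{cases}
\end{equation}
Here $r>\max\{d,2\}$ and $0<\alpha<1-d/r$, and all norms and balls refer to $\T$.

\medskip
\noindent\textbf{Relaxed policy iteration algorithm:} Keep steps (i) and (iv), and replace (ii) and (iii) by
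\begin{align*}
&-\Delta m^{(n)}-\diver(m^{(n)}q^{(n)})=0,&&m^{(n)}\in\cD,\\
&-\Delta u^{(n)}+q^{(n)}\cdot Du^{(n)}-L(q^{(n)})+\lambda^{(n)}=\sigma F[m^{(n)}],&&\textstyle\int_\T u^{(n)}dx=0 .
\end{align*}

For $b\in L^\infty(\T;\R^d)$, the $H^1$ solutions of $-\Delta m-\diver(bm)=0$ are the multiples of one strictly positive density $m_b\in\cD$; see \cite[Chapter II]{ben}. We need linear estimates which are uniform in the drift (compare \cite[Lemma 4.2]{ct}).

\begin{lemma}\label{lem:erg}
Let $\rho\in\{2,r\}$, $b\in\cB_R$, and let $f$ and $g$ be in $L^\rho$. The equations
\[
-\Delta\mu-\diver(b\mu)=\diver g,\qquad-\Delta w+b\cdot Dw+\lambda=f
\]
have unique solutions $\mu\in W^{1,\rho}$ and $(w,\lambda)\in W^{2,\rho}\times\R$ with $\int\mu=\int w=0$. With $C=C(d,\rho,R)$,
\[
\|\mu\|_{W^{1,\rho}}\le C\|g\|_\rho,\qquad\|w\|_{W^{2,\rho}}+|\lambda|\le C\|f\|_\rho .
\]
\end{lemma}

\begin{proof}
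If $g=0$, then $\mu$ is a multiple of $m_b$ with zero mean, so $\mu=0$. If $f=0$, testing with $m_b$ gives $\lambda=0$, and then $w=0$ by the strong maximum principle. Both problems are compact perturbations of those with $b=0$, so existence follows from the Fredholm alternative. The estimates for the Laplacian give
\[
\|\mu\|_{W^{1,\rho}}\le C(\|g\|_\rho+R\|\mu\|_\rho),\qquad\|w\|_{W^{2,\rho}}+|\lambda|\le C(\|f\|_\rho+R\|Dw\|_\rho).
\]
Suppose the uniform bound on $\mu$ fails. Then there are $b_k\in\cB_R$ and $g_k\to0$ with $\|\mu_k\|_{W^{1,\rho}}=1$. Along a subsequence, $b_k\to b$ weakly$^*$ in $L^\infty$, and $\mu_k\to\mu$ weakly in $W^{1,\rho}$ and strongly in $L^\rho$. The estimate above forces $\mu\ne0$. Since $b_k\mu_k\rightharpoonup b\mu$, the limit solves the homogeneous problem, a contradiction. The argument for $(w,\lambda)$ is the same, with $Dw_k\to Dw\neq0$ strongly in $L^\rho$.
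\end{proof}

\begin{theorem}\label{thm:erg}
Assume \textbf{(H)} and \textbf{(F)}, and let $\sigma>0$. Then \eqref{MFGe} has a unique solution $(u^*,\lambda^*,m^*)\in W^{2,r}\times\R\times W^{1,r}$. For every $S>0$ there are $\bar\theta\in(0,1]$ and $C$ such that, if $p^{(0)}\in\cB_S$ and all $\theta_k\le\bar\theta$, then for every $n\ge0$
\begin{multline*}
\|u^{(n)}-u^*\|_{W^{2,r}}+|\lambda^{(n)}-\lambda^*|+\|m^{(n)}-m^*\|_{W^{1,r}}+\|p^{(n)}-Du^*\|_\infty\\
\le C\exp\Big(-\frac14\sum_{k<n}\theta_k\Big)\|p^{(0)}-Du^*\|_\infty .
\end{multline*}
Corollary \ref{cor:van} holds as well.
\end{theorem}

\begin{proof}
Define $m[p]$, $u[p]$, $\lambda[p]$ and $\Psi(p)=Du[p]$ by the ergodic equations. Lemma \ref{lem:erg}, applied to $\mu=m_b-1$ and $g=b$, bounds $m[p]$ in $W^{1,r}\subset C(\T)$ independently of $p$. We can therefore repeat the proof of Lemma \ref{lem:Psi}, with Lemma \ref{lem:erg} in place of Lemmas \ref{lem:HJ} and \ref{lem:FP}, and $W^{2,r}\subset C^{1,\alpha}$ in place of \eqref{emb}. This gives \eqref{ball}, a fixed point, and \eqref{stab} for $(u,\lambda,m)$ in $W^{2,r}\times\R\times W^{1,r}$. We may assume $S\ge S_0$.

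Equations \eqref{eqM} and \eqref{eqU} hold without the time derivatives, and with the constant $\lambda[p]-\lambda^*$ added on the left of \eqref{eqU}. This constant disappears in Step 1 because $\int_\T M=0$, so \eqref{descent} holds. Since $m^*>0$, Steps 2 and 3 are unchanged, with $T$ replaced by $1$.
\end{proof}

\section{A superlinear rate of convergence: the extrapolated method}\label{sec:super}
We treat both problems together. Set $\nu=d+2$ for \eqref{MFG} and $\nu=d$ for \eqref{MFGe}, and let $a=2/\nu$. Formulas are written for \eqref{MFG}. For \eqref{MFGe} one drops the time derivatives, adds the ergodic constant, replaces initial and terminal conditions by zero mean conditions, and reads $W^{2,2}(\T)\times\R$ and $H^1(\T)$ for $W^{2,1}_2(Q)$ and $\cH^1_2(Q)$. For some $\beta\in(0,1]$ we also assume:
\begin{itemize}
\item[\textbf{(H$'$)}] $H$ is of class $C^{2,\beta}$ in a neighbourhood of the range of $p^*$.
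\item[\textbf{(F$'$)}] There is a continuous map $F':\cD\to\mathcal L(L^2(\T))$ such that, on each bounded subset of $\cD$,
\[
\|F[m_1]-F[m_2]-F'[m_2](m_1-m_2)\|_{L^2(\T)}\le C\|m_1-m_2\|_\infty^\beta\|m_1-m_2\|_{L^2(\T)}.
\]
\end{itemize}
These conditions hold for $|p|^\gamma$, $\gamma\ge2$, truncated as in Remark \ref{rem:trunc}, for $F[m]=m^s$ with $s\ge1$, and for integral operators with a bounded kernel.

Let $\varrho(p)=\|\Psi(p)-p\|_2$ be the residual. Fix $S\ge S_0$ and $0<\delta\le2\alpha\beta/(2\alpha+\nu)$, and let $\Pi$ be the pointwise projection on $\{|p|\le S\}$.

\medskip
\noindent\textbf{Extrapolated policy iteration algorithm:} Given $p^{(0)}\in\cB_S$, let $p^{(k)}$ be the relaxed iterates with $\theta_k=1/(k+1)$, and set $y_1=p^{(1)}$. For $k\ge1$:
\begin{itemize}
\item[\textbf{(a)}] Set $\eps_k=\varrho(y_k)$, and stop if $\eps_k=0$. Let $N=N_k$ be the largest integer with $N^{aN}\le\max\{1,\eps_k^{-\delta}\}$, and let $\eta=\eps_kN^{-aN}$.
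\item[\textbf{(b)}] Run the unrelaxed method: $p_0=y_k$ and $p_{j+1}=\Psi(p_j)$ for $0\le j\le N$.
\item[\textbf{(c)}] Among the $c\in\R^{N+1}$ with $\sum_jc_j=1$, minimize
\[
J(c)=\Big\|\sum_{j=0}^Nc_j(p_{j+1}-p_j)\Big\|_2^2+\eta^2|c|^2 .
\]
\item[\textbf{(d)}] Set $\hat y=\Psi\big(\Pi\sum_jc_jp_j\big)$. Let $y_{k+1}$ be whichever of $\hat y$ and $p^{(k+1)}$ has the smaller residual.
\end{itemize}
Since $\Psi(y_k)$ is already known, cycle $k$ requires $N_k+3$ evaluations of $\Psi$. So $y_k$, $u[y_k]$ and $m[y_k]$ are available after
\[
n_k=2+\sum_{i<k}(N_i+3)
\]
evaluations. Each evaluation consists of one linear FP equation and one linear HJB equation. No derivative of $F$ or $H_p$ is computed, and $\bar\theta$ is not used.

\begin{theorem}\label{thm:super}
Add \textbf{(H$'$)} and \textbf{(F$'$)} to the assumptions of Theorem \ref{thm:lin} or Theorem \ref{thm:erg}. For every $p^{(0)}\in\cB_S$, either the algorithm stops at $p^*$, or there is $C$, independent of $k$, such that
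\begin{equation}\label{super}
\|y_k-p^*\|_2+\|u[y_k]-u^*\|_{W^{2,1}_2(Q)}+\|m[y_k]-m^*\|_{\cH^1_2(Q)}\le\big(Cn_k^{-2/\nu}\big)^{n_k}.
\end{equation}
As $\epsilon\to0$, an error at most $\epsilon$ in the norms of Theorem \ref{thm:lin}, respectively Theorem \ref{thm:erg}, is reached after $O(\log\frac1\epsilon/\log\log\frac1\epsilon)$ evaluations of $\Psi$.
\end{theorem}

The iterates in (b) may move away from $p^*$ exponentially fast. This does no harm, because the extrapolation gains a factorial factor. The proof rests on two lemmas. The first concerns the linearization of $\Psi$. For $z\in L^2(Q;\R^d)$ define $Kz=Dw$, where
\begin{equation}\label{defK}
\begin{aligned}
\pd_t\mu-\Delta\mu-\diver(q^*\mu)&=\diver\big(m^*H_{pp}(p^*)z\big),&\mu(0)&=0,\\
-\pd_tw-\Delta w+q^*\cdot Dw&=\sigma F'[m^*]\mu,&w(T)&=0 .
\end{aligned}
\end{equation}
We denote by $s_1(K)\ge s_2(K)\ge\dots$ the singular values of a compact operator, and by $\vol$ the square root of the Gram determinant. We use the inequalities \cite[Chapter II]{gk}
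\begin{equation}\label{sv}
\begin{gathered}
s_{2j-1}(K_1K_2)\le s_j(K_1)s_j(K_2),\\
\vol(Kv_1,\dots,Kv_N)\le s_1(K)\cdots s_N(K)\vol(v_1,\dots,v_N).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:K}
The operator $K$ is compact on $L^2(Q;\R^d)$, $s_j(K)\le Cj^{-a}$, and $I-K$ is invertible. For $p=p^*+z\in\cB_S$,
\begin{align}
\|u[p]-u^*\|_{W^{2,1}_2(Q)}+\|m[p]-m^*\|_{\cH^1_2(Q)}&\le C\|z\|_2,\label{lip2}\\
\|\Psi(p)-p^*-Kz\|_2&\le C\|z\|_\infty^\beta\|z\|_2 .\label{rem2}
\end{align}
\end{lemma}

\begin{proof}
The maps $z\mapsto\mu$ and $\mu\mapsto Dw$ are both bounded from $L^2$ to $\cH^1_2$. The functions $e^{2\pi ik\cdot x}\cos(\pi lt/T)$ form an orthogonal basis of both spaces, and the ratio of their squared norms is comparable to $1+|k|^2+l^2/(1+|k|^2)$. For $\tau\ge1$, at most $C\tau^{d+2}$ of these ratios are below $\tau^2$. So the singular values of the embedding $\cH^1_2\subset L^2$ are $O(j^{-1/\nu})$. The same count gives $O(j^{-1/d})$ for $H^1(\T)\subset L^2(\T)$. By \eqref{sv}, $s_j(K)\le Cj^{-2/\nu}$.

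Suppose $Kz=z$. Testing the first equation of \eqref{defK} with $w$ gives
\[
\sigma\int_Q\mu\,F'[m^*]\mu+\int_Qm^*H_{pp}(p^*)z\cdot z=0 .
\]
For $t>0$ and continuous $\phi$ with zero mean, $m^*(t)+\tau\phi\in\cD$ when $\tau$ is small. Thus (F) and (F$'$) imply $\int_\T\phi\,F'[m^*(t)]\phi\ge0$, and by density this holds for all $\phi\in L^2$ with zero mean. Both terms above are therefore nonnegative. As $H_{pp}\ge0$, it follows that $m^*H_{pp}(p^*)z=0$. Hence $\mu=0$, $w=0$ and $z=0$. By the Fredholm alternative, $I-K$ is invertible.

We use the notation of \eqref{eqM} and \eqref{eqU}. We have $|q-q^*|\le\Lambda|z|$, $h(p^*,p)\le\frac\Lambda2|z|^2\le C|z|$ and, by (F$'$), $\|F[m]-F[m^*]\|_2\le C\|M\|_2$. The $L^2$ estimates for the two equations give \eqref{lip2}.

Next, $M-\mu$ solves the first equation of \eqref{defK} with right side $\diver g$, and $U-w$ solves the second with right side $f$, where
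\begin{align*}
g&=M(q-q^*)+m^*\big(q-q^*-H_{pp}(p^*)z\big),\\
f&=\sigma\big(F[m]-F[m^*]-F'[m^*]M\big)+\sigma F'[m^*](M-\mu)+h(p^*,p)-(q-q^*)\cdot DU .
\end{align*}
We have $|q-q^*-H_{pp}(p^*)z|\le C|z|^{1+\beta}$, by (H$'$) where $|z|$ is small and by boundedness elsewhere. Moreover $\|M\|_\infty\le C\|z\|_\infty$ by \eqref{stab}, and $\|z\|_\infty\le2S$. Together with \eqref{lip2} and (F$'$), this bounds successively $\|g\|_2$, $\|M-\mu\|_2$, $\|f\|_2$ and $\|D(U-w)\|_2$ by $C\|z\|_\infty^\beta\|z\|_2$.
\end{proof}

The first estimate of the next lemma is a form of Moret's bound \cite{mor}. We give a proof because we also need to control the coefficients.

\begin{lemma}\label{lem:poly}
Let $K$ be a compact operator on a real Hilbert space, with $G=I-K$ invertible and $\kappa=\|G^{-1}\|$. For every vector $z$ and $N\ge1$ there is a real polynomial $P(t)=\sum_{j=0}^Nc_jt^j$ with $P(1)=1$ such that
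\[
\|P(K)z\|\le\kappa^Ns_1(K)\cdots s_N(K)\|z\|,\qquad\sum_j|c_j|\le(1+2\kappa)^N .
\]
\end{lemma}

\begin{proof}
We may assume $z\neq0$. Suppose first that $z,\dots,K^{N-1}z$ are independent. Let $Y$ be their span and $v$ their volume. The vectors $P(K)z$ with $\deg P\le N$ and $P(1)=1$ form the affine space $z+GY$. Choose $P$ minimizing $\|P(K)z\|$. Then $P(K)z\perp GY$ and
\[
\|P(K)z\|=\frac{\vol(z,Gz,GKz,\dots,GK^{N-1}z)}{\vol(Gz,GKz,\dots,GK^{N-1}z)} .
\]
The denominator is at least $\kappa^{-N}v$. By column operations the numerator equals $\vol(z,Kz,\dots,K^Nz)$, which by \eqref{sv} is at most $\|z\|s_1(K)\cdots s_N(K)v$. This proves the first estimate.

Let $t_0\in\mathbb C$ be a root of $P$, and write $P(t)=(t-t_0)P_1(t)$. Then $y=P_1(K)z$ is a nonzero vector in the complexification of $Y$, and $P(K)z=(1-t_0)y-Gy$ is orthogonal to $Gy$. Hence $|1-t_0|\ge\|Gy\|/\|y\|\ge1/\kappa$. Now $P$ is a product of at most $N$ factors $(t-t_0)/(1-t_0)$. The coefficients of each have $\ell^1$ norm $(1+|t_0|)/|1-t_0|\le1+2\kappa$, which gives the second estimate.

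If the vectors are dependent, use the largest $N'<N$ for which $z,\dots,K^{N'-1}z$ are independent. The numerator then vanishes, so $P(K)z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:super}]
If the algorithm stops, then $y_k=p^*$ by uniqueness. Assume it does not. The constant $C\ge1$ may change from line to line, but it does not depend on $k$ or $N$.

\emph{Step 1: the residual is comparable to the error.} Let $\cC$ be the closed convex hull of $\Psi(\cB_S)$ in $C(Q;\R^d)$. It is contained in $\cB_S$, bounded in the H\"older norm and compact. It contains $p^*$, all $p^{(k)}$ with $k\ge1$ (because $\theta_0=1$), and all the $y_k$, $p_j$ and $\hat y$.

Let $p=p^*+z\in\cC$. By the H\"older bound, $|z|\ge\frac12\|z\|_\infty$ on a set of measure at least $C^{-1}\|z\|_\infty^{\nu/\alpha}$. Therefore
\begin{equation}\label{interp}
\|z\|_\infty\le C\|z\|_2^{2\alpha/(2\alpha+\nu)},
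\end{equation}
and \eqref{rem2} gives
\begin{equation}\label{rem3}
\|\Psi(p)-p^*-Kz\|_2\le C\|z\|_2^{1+\delta}.
\end{equation}
We claim that
\begin{equation}\label{equiv}
C^{-1}\|p-p^*\|_2\le\varrho(p)\le C\|p-p^*\|_2\qquad\text{for }p\in\cC .
\end{equation}
The upper bound follows from \eqref{lip2}. For small $\|z\|_2$, the lower bound follows from \eqref{rem3} and the invertibility of $I-K$. The rest of $\cC$ is a compact set on which $\varrho$ is continuous and, by uniqueness, positive.

By Corollary \ref{cor:van}, $\eps_k\le\varrho(p^{(k)})\to0$. In particular $N_k\to\infty$.

\emph{Step 2: the gain in one cycle.} Suppose $\eps=\eps_k\le1$, so that $\eps^{1+\delta}\le\eta$. Put $z_j=p_j-p^*$. By \eqref{equiv} and \eqref{lip2}, $\|z_j\|_2\le C^{j+1}\eps$. By \eqref{rem3} and induction,
\[
\|z_j-K^jz_0\|_2\le C^N\eps^{1+\delta}\le C^N\eta,\qquad0\le j\le N+1 .
\]
Hence, for every $c\in\R^{N+1}$ and $P_c(t)=\sum_jc_jt^j$,
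\begin{align}
\Big\|\sum_jc_jz_j-P_c(K)z_0\Big\|_2&\le C^N\eta|c|,\label{e1}\\
\Big\|\sum_jc_j(p_{j+1}-p_j)+(I-K)P_c(K)z_0\Big\|_2&\le C^N\eta|c| .\label{e2}
\end{align}
Lemmas \ref{lem:K} and \ref{lem:poly} provide an admissible vector $\tilde c$ with $|\tilde c|\le C^N$ and
\[
\|P_{\tilde c}(K)z_0\|_2\le C^N(N!)^{-a}\eps\le C^N\eta .
\]
By \eqref{e2}, $J(\tilde c)\le C^N\eta^2$. The minimizer $c$ of $J$ therefore satisfies
\[
|c|\le C^N,\qquad\Big\|\sum_jc_j(p_{j+1}-p_j)\Big\|_2\le C^N\eta .
\]
Now \eqref{e2} and the invertibility of $I-K$ give $\|P_c(K)z_0\|_2\le C^N\eta$. By \eqref{e1} and $\sum_jc_j=1$, we get $\|\sum_jc_jp_j-p^*\|_2\le C^N\eta$. The projection $\Pi$ does not increase the distance to $p^*$. So \eqref{lip2} and \eqref{equiv} yield
\begin{equation}\label{gain}
\eps_{k+1}\le\varrho(\hat y)\le\big(CN_k^{-a}\big)^{N_k}\eps_k .
\end{equation}

\emph{Step 3: counting the evaluations.} Let $\ell_k=\log(1/\eps_k)$ and $\varphi(N)=N\log N$. For large $k$, the definition of $N_k$ and \eqref{gain} read
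\begin{equation}\label{count}
a\varphi(N_k)\le\delta\ell_k<a\varphi(N_k+1),\qquad\ell_{k+1}-\ell_k\ge a\varphi(N_k)-CN_k .
\end{equation}
As $N_k\to\infty$, it follows that
\[
a\varphi(N_{k+1}+1)>\delta\ell_{k+1}\ge(1+\delta/2)\,a\varphi(N_k)
\]
for large $k$, and hence eventually $N_{k+1}\ge(1+\delta/4)N_k$. Summing a geometric series, we obtain $n_{k+1}\le CN_k$ for all $k$. Consequently
\[
\varphi(n_{k+1})-\varphi(n_k)\le(N_k+3)(1+\log n_{k+1})\le\varphi(N_k)+CN_k .
\]
With \eqref{count}, for large $k$,
\[
\ell_{k+1}-\ell_k\ge a\big(\varphi(n_{k+1})-\varphi(n_k)\big)-C(n_{k+1}-n_k).
\]
Summation gives $\ell_k\ge a\,n_k\log n_k-Cn_k$. Estimate \eqref{super} follows from \eqref{equiv} and \eqref{lip2}.

Finally, by \eqref{stab}, \eqref{interp} and \eqref{equiv}, the error in the norms of Theorem \ref{thm:lin} or \ref{thm:erg} is at most $\epsilon$ once $\ell_k\ge C\log\frac1\epsilon$. For the first such $k$, \eqref{count} gives $\varphi(N_{k-1})\le C\log\frac1\epsilon$. Thus $n_k\le CN_{k-1}=O(\log\frac1\epsilon/\log\log\frac1\epsilon)$.
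\end{proof}

\begin{remark}
We do not claim that the exponent $2/\nu$ is optimal. The proof works for any $a>0$ such that $s_j(K)=O(j^{-a})$.
\end{remark}

\section{An example of non-convergence: the need for relaxation}\label{sec:cycle}
Let $d=1$, $m_0\equiv1$, $u_T\equiv0$ and $H(p)=p^2$, truncated at any level $R>0$. Let
\[
F[m]=\chi*m,\qquad\chi(x)=1+2\sum_{j\ge1}\chi_j\cos(2\pi jx),\qquad0<\chi_j<e^{-j}.
\]
This coupling is smoothing and strictly monotone, and the data satisfy assumptions (H2), (F1), (F2) and (I) of \cite{ct}. The solution of \eqref{MFG} is $m^*\equiv1$, $u^*=\sigma(T-t)$, so $p^*=0$.

\begin{theorem}\label{thm:cycle}
For every $T>0$ there are coefficients $\chi_j$ and numbers $b_1>b_2>\dots$, tending to $0$, with the following property. Let $R>0$, $\sigma>0$ and $\theta\in(0,1]$, and suppose that for some $i\ge1$
\begin{equation}\label{window}
\theta(1+\sigma b_{2i})<2<\theta(1+\sigma b_{2i-1}).
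\end{equation}
Then the algorithm with $\theta_n\equiv\theta$ has an orbit of period two along which $u^{(n)}$ does not converge. In particular, this happens for the unrelaxed method whenever $1/b_{2i-1}<\sigma<1/b_{2i}$.
\end{theorem}

\begin{proof}
Let $X$ be the space of continuous functions on $Q$ which are odd in $x$. By symmetry, $\Psi$ maps $X$ into itself. For small $z\in X$ the policy is $q=2z$. With the notation of the proof of Lemma \ref{lem:K},
\[
g=2zM,\qquad f=\sigma\chi*(M-\mu)+z^2-2z\,\pd_xU .
\]
By \eqref{stab} and the $L^r$ estimates of Lemmas \ref{lem:HJ} and \ref{lem:FP}, $\|\Psi(z)-Kz\|_\infty\le C\|z\|_\infty^2$. So $K$ is the Fr\'echet derivative of $\Psi:X\to X$ at $0$.

Let $\omega_j=4\pi^2j^2$ and $V_j\phi(t)=\int_0^te^{-\omega_j(t-s)}\phi(s)\,ds$. For $z=\sum_jz_j(t)\sin(2\pi jx)$, solving \eqref{defK} gives
\[
(Kz)_j=-2\sigma\chi_j\omega_jV_j^*V_jz_j .
\]
The operator $V_j^*V_j$ is compact, self-adjoint and positive definite on $L^2(0,T)$, with norm at most $\omega_j^{-2}$. An eigenfunction with eigenvalue $\xi$ solves $-\phi''+\omega_j^2\phi=\phi/\xi$ and $\phi(T)=0$, so all eigenvalues are simple. Choose the $\chi_j$ inductively, each outside a countable set, so that the operators $2\chi_j\omega_jV_j^*V_j$ have no eigenvalue in common. Let $b_1>b_2>\dots$ be the list of all their eigenvalues.

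On the odd functions in $L^2(Q)$, $K$ is then self-adjoint with simple eigenvalues $-\sigma b_l$. It maps this space into $X$, because $\mu\in C([0,T];L^2)$ makes $\chi*\mu$ bounded. Hence its nonzero eigenvalues and their algebraic multiplicities are the same on $X$.

Put $\Psi_\theta=(1-\theta)I+\theta\Psi$. The equation $\Psi_\theta(\Psi_\theta(p))=p$ is equivalent to
\[
p=\Gamma(p):=\frac{(1-\theta)\Psi(p)+\Psi(\Psi_\theta(p))}{2-\theta}.
\]
The map $\Gamma$ is continuous and compact. By \eqref{ball}, it sends the closed ball of radius $S_0+1$ in $X$ into its interior. So the Leray-Schauder degree of $I-\Gamma$ on this ball is $1$. On the other hand,
\[
I-\Gamma'(0)=\frac{I-((1-\theta)I+\theta K)^2}{\theta(2-\theta)} .
\]
The eigenvalue of this operator which corresponds to $b_l$ has the sign of $2-\theta(1+\sigma b_l)$. By \eqref{window}, none vanishes and exactly $2i-1$ are negative. The Leray-Schauder index formula \cite[\S8]{dei} shows that $0$ is an isolated fixed point of $\Gamma$ with index $(-1)^{2i-1}=-1$. Therefore $\Gamma$ has a fixed point $p\ne0$.

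By uniqueness for \eqref{MFG}, $p'=\Psi_\theta(p)$ differs from $p$. The orbit starting at $p$ alternates between $p$ and $p'$, and
\[
\theta\big(\Psi(p)-\Psi(p')\big)=(2-\theta)(p'-p)\ne0 .
\]
So $u^{(n)}$ alternates between two different functions.
\end{proof}

\begin{remark}
By \eqref{ball}, these orbits lie in $\cB_{S_0}$. If $\sigma>1/b_1$, then \eqref{window} holds for every $\theta$ slightly larger than $2/(1+\sigma b_1)$. In this example the threshold of Theorem \ref{thm:lin} must therefore satisfy $\bar\theta\le2/(1+\sigma b_1)$, and no constant step works for all $\sigma$.
\end{remark}

\end{document}
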